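\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Linear factors of the characteristic polynomial and the
classification of singular multidimensional Dubrovin--Novikov brackets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study nondegenerate Poisson brackets of hydrodynamic type with any number
$N$ of components in any dimension $n$. We prove that such a bracket reduces
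to a constant form if, at a single point, the determinant
$\det(\sum p_\alpha g^{ij\alpha})$ has no repeated \emph{linear} factor.
Nonlinear factors may have arbitrary multiplicities and arbitrary Jordan
structure. We then obtain normal forms for three classes of brackets: those
whose linear factors have multiplicity at most three, those with the largest
number of independent spectral invariants allowed by the signature, and all
brackets having a Lorentzian metric. The main tool is a rigidity property of
the root subspaces of the linear system of metrics.
\end{abstract}

\section{Introduction}

This paper concerns the problem, raised by B.A.Dubrovin and S.P.Novikov in
\cite{DN84}, of classifying the Poisson brackets
\begin{equation}\label{br}
\{u^i(x),u^j(y)\}=\sum_{\alpha=1}^n\Bigl(g^{ij\alpha}(u(x))\delta_\alpha(x-y)
+b^{ij\alpha}_k(u(x))u^k_\alpha(x)\delta(x-y)\Bigr)
\end{equation}
up to local changes of the coordinates $u=(u^1,\dots,u^N)$. Here the
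subscript $\alpha$ denotes differentiation with respect to $x^\alpha$.
Throughout the paper we assume that $\det(g^{ij1})\ne0$. The other metrics
may be degenerate. Any nondegenerate linear combination of the metrics can be
made the first one by a linear change of $x$. For $p=(p_1,\dots,p_n)$ put
\[
g_p=\sum_\alpha p_\alpha g^\alpha,\qquad L_p(u)=g_p\,(g^1)^{-1},\qquad
\Delta(p;u)=\det L_p(u).
\]
We call $\Delta$ the \emph{characteristic polynomial} of the bracket. It is a
form of degree $N$ in $p$ whose coefficients are scalar functions of $u$. Its
factors are always taken over $\CC$.

For $n=1$ the bracket is constant in flat coordinates of its metric
\cite{DN83}. For $n=2$ the Lie algebra of vector fields on the plane gives a
bracket that has no constant form \cite{DN84}. O.I.Mokhov \cite{M88} found
the full system of relations on the coefficients and treated small numbers of
components. In \cite{M08} he proved, for all $N$ and $n$, that a bracket
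reduces to a constant form if one of its metrics makes a \emph{nonsingular}
pair, i.e., a pair with simple spectrum, with each of the others.

The strongest later results known to us are due to E.V.Ferapontov,
P.Lorenzoni and A.Savoldi \cite{FLS}. For $n=2$ they proved that the bracket
splits according to the eigenvalues of the affinor $g^2(g^1)^{-1}$, and that
it is constant if this affinor is diagonalizable, in particular if a metric
is definite. Still for $n=2$, they classified the brackets with $N\le4$ and
the brackets with one Jordan block for each eigenvalue. They also settled the
case $n=N=3$, and they singled out several Jordan blocks with a common
eigenvalue as the main remaining difficulty. I.A.B.Strachan \cite{S}
constructed further examples from commutative algebras with derivations. The
algebras underlying the case $n=2$ are now called quadratic Novikov algebras.
X.Dong and Y.Hong \cite{DH} described their double extensions and listed them
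in dimensions two and three.

We obtain the following results, each for arbitrary $N$ and $n$.

First, a bracket is constant if $\Delta(\,\cdot\,;u)$ has no repeated linear
factor at one point $u$. It is also constant if the linear factors carry no
nontrivial Jordan blocks on an open set (Theorem \ref{darboux}). This
contains the reducibility theorems of \cite{M08} and \cite{FLS}. For $n\ge3$
it shows that repeated nonlinear factors never give an obstruction, whatever
their Jordan structure. This effect is invisible for $n=2$, where all factors
are linear.

Second, we find all brackets whose linear factors have multiplicity at most
three (Theorem \ref{three}). This class includes all brackets with $N\le3$.

Third, the number of functionally independent coefficients of $\Delta$ is at
most $\min(\nu_+,\nu_-)$, where $(\nu_+,\nu_-)$ is the signature of $g^1$,
and we find all brackets attaining this bound (Theorem \ref{extremal}).

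Fourth, we find all brackets with a Lorentzian metric, with no assumption on
the spectrum (Theorem \ref{lorentz}). The last two classes contain brackets
with arbitrarily many Jordan blocks for one eigenvalue, so these results go
beyond \cite{FLS} already for $n=2$.

\section{Linear brackets and algebraic relations}

Suppose that the coefficients $b^{ij\alpha}_k$ are constant. As in
\cite{BN,M88}, we introduce on the space $A$ with basis $e^i=du^i$ the
products $e^i\circ_p e^j=\sum_\alpha p_\alpha b^{ij\alpha}_ke^k$, and we view
$g_p=g_p(u)$ as a bilinear form on $A$.

\begin{teo}[\cite{DN84,M88,M08}]\label{known}
In flat coordinates of $g^1$ a Poisson bracket \eqref{br} has
$b^{ij1}_k=0$, constant $b^{ij\alpha}_k$, and
$g^{ij\alpha}=(b^{ij\alpha}_k+b^{ji\alpha}_k)u^k+g_0^{ij\alpha}$ with
constant symmetric $g_0^{ij\alpha}$. A bracket of this form is a Poisson
bracket if and only if, for all $u,p,q$ and all $a,b,c\in A$,
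\begin{gather}
g_p(a\circ_pb,c)=g_p(a,c\circ_pb),\label{m1}\\
\sum_{(a,b,c)}\bigl(g_q(a\circ_pb,c)-g_p(c\circ_qb,a)\bigr)=0,\label{m2}\\
(a\circ_pb)\circ_pc=(a\circ_pc)\circ_pb,\label{m3}\\
(a\circ_pb)\circ_qc-a\circ_p(b\circ_qc)
=(b\circ_qa)\circ_pc-b\circ_q(a\circ_pc),\label{m4}
\end{gather}
where the sum in \eqref{m2} is cyclic.
\end{teo}

These are the relations of \cite[Theorem 2.1]{M08} for constant
$b^{ij\alpha}_k$; see also \cite[Section 3]{S}. Only the nondegeneracy of
$g^1$ is needed: once $b^{ij1}_k=0$, the sixth relation of that theorem with
$\beta=1$ reads $g^{si1}\partial_sb^{jr\alpha}_k=0$.

We write $\la\,,\ra$ for $g^1$ and use it to regard $u$ as a point of $A$.
The linear formulae define the bracket on the whole of $A$. Put
$\eps=(1,0,\dots,0)$, $H_p=L_p(0)$ and
\[
R_p(b)a=a\circ_pb,\qquad a*_pb=a\circ_pb+b\circ_pa,\qquad
t_p(a,b,c)=\la a\circ_pb,c\ra .
\]
Thus $H_\eps=I$ and $R_\eps=0$. Flat coordinates are unique up to affine
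changes, so the bracket reduces to a constant form if and only if $R=0$.

\begin{lem}\label{alg}
Operators $H_p$ and $R_p(c)$, linear in $p$ and in $c$, with $H_\eps=I$ and
$R_\eps=0$, define a Poisson bracket if and only if they are self-adjoint and
\begin{gather}
t_p(a,a,a)=0,\label{K}\\
[L_p(u),R_p(c)]=0,\label{C}\\
t_q(a,a,L_p(u)a)=t_p(a,a,L_q(u)a)\label{S}
\end{gather}
identically, where $L_p(u)=H_p-R_p(u)$. These $L_p(u)$ are then the affinors
of the bracket, and
\begin{equation}\label{star}
\la a*_pb,c\ra=-t_p(a,c,b).
\end{equation}
\end{lem}

Indeed, polarize \eqref{m1} in $p$ and take the second argument equal to
$\eps$. This says that $R_p(b)$ is self-adjoint. Relation \eqref{m2} with
$q=\eps$ says that the cyclic sum of $t_p$ vanishes. For self-adjoint
$R_p(b)$ this is equivalent to \eqref{K} and to \eqref{star}, and
\eqref{star} gives $L_p(u)=H_p-R_p(u)$. Now \eqref{m1} becomes \eqref{C},
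which implies \eqref{m3}. By the polarized form of \eqref{m1}, the summand in
\eqref{m2} is symmetric in $a,c$. Hence the cyclic sum is totally symmetric,
and \eqref{m2} is equivalent to \eqref{S}.

It remains to derive \eqref{m4}. Fix $c$ and put
\[
Z(a,b,d)=\la a\circ_pb,d\circ_qc\ra-\la d\circ_qb,a\circ_pc\ra .
\]
Up to sign, this is the derivative of the summand of \eqref{m2} with respect
to $u$ in the direction $c$. So $Z$ is symmetric in $a,d$ and has zero cyclic
sum. By \eqref{star}, the scalar product of $d$ with the difference of the
two sides of \eqref{m4} is $Z(a,b,d)+Z(a,d,b)+Z(d,a,b)=0$. \done

Relation \eqref{K} is the Killing condition of \cite{FLS}, where \eqref{star}
also appears. We shall use the operators
\[
(x\odot y)a=\la x,a\ra y+\la y,a\ra x,\qquad
(x\wedge y)a=\la x,a\ra y-\la y,a\ra x .
\]
If $M$ is self-adjoint, $f\ne0$ and $Mf=0$, then $[M,f\odot x]=f\wedge Mx$,
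and therefore
\begin{equation}\label{comm}
[M,f\odot x]=0\quad\Longleftrightarrow\quad Mx\ \text{is a multiple of}\ f.
\end{equation}
In particular, for isotropic $f$ the operators $f\odot x$ with $x\perp f$
commute with one another. They are nilpotent.

\section{Root subspaces and linear factors}

Complexify $A$ and the space of the parameters $p$. Choose a real point
$(p_0,u_0)$ at which $L_p(u)$ has the largest possible number of distinct
eigenvalues. Such points are dense among the real points. On a small polydisc
$\Omega\times U$ centred at $(p_0,u_0)$, the distinct eigenvalues
$\lambda_j(p,u)$ and the projections $\pi_j$ onto the root subspaces
(generalized eigenspaces) are holomorphic, and the multiplicities $N_j$ are
constant. By \eqref{C}, the projections $\pi_j(p,u)$ and $\pi_j(p,u_0)$
commute. Being close, they coincide. We obtain an orthogonal decomposition
\[
A=\bigoplus_jA_j(p),\qquad \dim A_j(p)=N_j,
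\]
independent of $u$. Define $f_{j,p}\in A$ by
$N_j\la f_{j,p},c\ra=\tr\pi_jR_p(c)$. Then
\begin{equation}\label{lam}
\lambda_j(p,u)=\ell_j(p)-\la f_{j,p},u\ra,\qquad
\ell_j(p)=N_j^{-1}\tr\pi_jH_p .
\end{equation}
The operator $L_p(u)-\lambda_j(p,u)$ is nilpotent on $A_j(p)$ for $u\in U$,
hence for all $u$. The same is true of $R_p(c)-\la f_{j,p},c\ra$, which is a
difference of two such commuting operators.

Since $R_p(b)$ preserves the root subspaces, $t_p(a,b,c)=0$ when $a$ and $c$
lie in different ones. The cyclic identity then gives
\begin{equation}\label{mixed}
t_p(A_j(p),A_k(p),A_l(p))=0\quad\text{unless}\quad j=k=l .
\end{equation}
For a single product this kind of decomposition goes back to E.I.Zelmanov
\cite{Z}, and for $n=2$ it amounts to the splitting lemma of \cite{FLS}. For
$n\ge3$ the subspaces $A_j(p)$ move with $p$, so \eqref{mixed} does not split
the bracket. The next lemma shows that a part of $A_j(p)$ stays fixed. Put
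\[
W_j(p)=\operatorname{span}\{a*_qb:\ a,b\in A_j(p),\ q\in\CC^n\}.
\]
Call the index $j$ \emph{active} if the restriction of $t_p$ to $A_j(p)$ is
not identically zero on $\Omega$. After moving $p_0$ and shrinking $\Omega$,
we may assume that this restriction is nowhere zero for active $j$, that each
$f_{j,p}$ vanishes either identically or nowhere on $\Omega$, and that each
$\dim W_j(p)$ is constant.

\begin{lem}\label{rigid}
The subspace $W_j=W_j(p)$ is contained in $A_j(p)$ and does not depend on
$p\in\Omega$.
\end{lem}

Let us first prove the inclusion. Fix $p$ and write $A_j=A_j(p)$,
$G=L_p(u_0)$, $G'=L_q(u_0)$. Let $a\in A_j$ and $c\in A_k$, $k\ne j$.
Polarization of \eqref{C} gives $[G,R_q(a)]+[G',R_p(a)]=0$. Apply this to $a$
and take the scalar product with $c$. By \eqref{mixed},
\[
t_q(a,a,Gc)-t_q(Ga,a,c)=-t_p(a,a,G'c).
\]
Next differentiate \eqref{S} with respect to $a$ in the direction $c$. By
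\eqref{star} and \eqref{mixed},
\[
t_q(a,a,Gc)-t_q(a,Ga,c)=t_p(a,a,G'c).
\]
Adding these equalities, we see that the symmetric bilinear map
$Y(a,b)=\pi_k(a*_qb)$ from $A_j\times A_j$ to $A_k$ satisfies
\[
2GY(a,b)-Y(Ga,b)-Y(a,Gb)=0 .
\]
The operator applied here to $Y$ has the single eigenvalue
$2(\lambda_k-\lambda_j)\ne0$. Hence $Y=0$ and $W_j(p)\subset A_j(p)$.

Now let $\partial_q$ denote the derivative with respect to $p$ in the
direction $q$. Define an operator $\Phi_q$ by $\Phi_qa=(\partial_q\pi_j)a$
for $a\in A_j$. From $\pi_j^2=\pi_j$ we get $\pi_j\Phi_qA_j=0$.
Differentiation of \eqref{mixed} gives
\begin{equation}\label{diff}
-t_q(a,b,c)=t_p(\Phi_qa,b,c)+t_p(a,\Phi_qb,c)+t_p(a,b,\Phi_qc)
\end{equation}
whenever $a,b,c$ lie in root subspaces that are not all the same. Take
$a=b\in A_j$ and $c\in A_k$, $k\neq j$. The left-hand side vanishes by the
inclusion just proved, and the first two terms on the right vanish by
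\eqref{mixed}. So $t_p(a,a,\Phi_qc)=0$. For $c\in A_j$ the same equality
follows from \eqref{mixed}. Thus $\Phi_qc$ is orthogonal to $a\circ_pa$ for
all $a,c\in A$, and by \eqref{star}
\begin{equation}\label{kerR}
R_p(\Phi_qc)=0\qquad\text{for all }q,c.
\end{equation}

Let $a\in A_j$, and let $w\in A_k$, $k\ne j$, satisfy $R_p(w)=0$. Use
\eqref{diff} with $c=w$ and with $b$ in any root subspace. The first term on
the right equals $-\la(\Phi_qa)*_pw,b\ra$, so it vanishes by \eqref{kerR} and
the assumption on $w$. The second term vanishes by \eqref{kerR}. What remains
is
\begin{equation}\label{back}
a*_qw=-a*_p\Phi_qw=-a*_p\pi_j\Phi_qw\in W_j(p).
\end{equation}
By \eqref{mixed}, the kernel of $w\mapsto R_p(w)$ is invariant under all
$\pi_k$. Hence \eqref{kerR} and \eqref{back} give
$a*_q\Phi_{q'}b\in W_j(p)$ for all $a,b\in A_j$ and all $q,q'$.

The bundle $W_j(p)$ is spanned by the sections $(\pi_ja)*_q(\pi_jb)$ with
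fixed $a,b,q$. Since $\partial_{q'}(\pi_jb)\in\Phi_{q'}\pi_jb+A_j$, all
derivatives of these sections again lie in $W_j(p)$. Therefore $W_j(p)$ is
constant. \done

\begin{teo}\label{factor}
If $j$ is active, then $N_j\ge2$ and $\ell_j(p)$, $f_{j,p}$ are linear in
$p$, with $\ell_j(\eps)=1$, $f_{j,\eps}=0$. Moreover, for all $p$ and $u$,
\begin{equation}\label{Delta}
\Delta(p;u)=Q(p)\prod_{j\ \mathrm{active}}
\bigl(\ell_j(p)-\la f_{j,p},u\ra\bigr)^{N_j},
\end{equation}
where the polynomial $Q$ does not depend on $u$.
\end{teo}

Indeed, $N_j\ge2$ by \eqref{K}. Take $0\ne w\in W_j$. By Lemma \ref{rigid},
the minimal polynomial of the constant vector $w$ with respect to $L_p(u)$,
over the field of meromorphic functions on $\Omega\times U$, is
$(z-\lambda_j)^k$ with $k\ge1$. Its coefficients lie in the subfield
$\CC(p,u)$, because the entries of $L_p(u)$ and $w$ do. So $\lambda_j$ is
rational. It is also integral over $\CC[p,u]$, hence a polynomial. Then
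$z-\lambda_j$ divides the polynomial $\det(z-L_p(u))$, which is homogeneous
in $(z,p)$, and so $\lambda_j$ is linear in $p$. From $L_\eps=I$ we get
$\lambda_j(\eps,u)=1$. For inactive $j$ we have $f_{j,p}=0$, and
\eqref{Delta} follows. \done

Put $F_j=\{f_{j,p}:p\in\CC^n\}$ and $m_j=\dim F_j$. For inactive $j$ we set
$F_j=0$.

\begin{lem}\label{F}
The subspace $F_j$ is isotropic and lies in $W_j$. In particular,
$N_j\ge2m_j$. For active $j$, all $p,u$ and all $f\in F_j$,
\begin{equation}\label{Frel}
R_p(f)=-f_{j,p}\odot f,\qquad L_p(u)f=\lambda_j(p,u)f .
\end{equation}
\end{lem}

We may assume that $m_j\ge1$, and it suffices to consider $p\in\Omega$. Write
$f_p=f_{j,p}$. If $c\perp W_j$, then $R_p(c)$ vanishes on $A_j(p)$ by
\eqref{star}, so $c\perp f_p$. Hence $F_j\subset W_j$.

Apply $\partial_q$ to the identities $\tr\pi_jR_p(a)^k=N_j\la f_p,a\ra^k$,
$k=1,2$. Since $\tr(\partial_q\pi_j)X=0$ for every $X$ commuting with
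$\pi_j$, we get
\[
\tr\pi_jR_q(a)=N_j\la f_q,a\ra,\qquad
\tr\pi_jR_p(a)R_q(a)=N_j\la f_p,a\ra\la f_q,a\ra .
\]
Relation \eqref{m4} with $c=a$ reads
$R_q(a\circ_pa)=R_p(a)R_q(a)+[\Lambda,R_q(a)]$, where $\Lambda b=a\circ_pb$.
By \eqref{mixed}, $\Lambda$ commutes with $\pi_j$. Multiplying by $\pi_j$ and
taking the trace, we obtain $\la f_q,a\circ_pa\ra=\la f_p,a\ra\la f_q,a\ra$.
By \eqref{star} this is the first relation in \eqref{Frel}. With $q=p$ and
$a=f_p$ it gives $\la f_p,f_p\ra=0$ by \eqref{K}, so $F_j$ is isotropic.

The operator $M_p=L_p(u)-\lambda_j(p,u)$ commutes with $f_p\odot f_p$ and is
nilpotent on $A_j(p)$. Hence $M_pf_p=0$, and by polarization
$M_pf_q=-M_qf_p$. Let $p,q\in\Omega$. By \eqref{C} and \eqref{comm}, this
vector is a multiple both of $f_p$ and of $f_q$. So it vanishes if $f_p,f_q$
are independent. If they are proportional, it vanishes because $M_pf_p=0$.
\done

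\section{Elementary brackets and splitting}

\begin{ex}\label{model}\rm
Let $\KK=\RR$ or $\CC$, and let $A=E\oplus V\oplus F$ be a space over $\KK$
with a nondegenerate symmetric form, where $E$ and $F$ are isotropic of
dimension $m\ge1$ and $V=(E\oplus F)^\perp$. Choose a skew-adjoint operator
$J$ on $V$, a linear form $\ell$ on $\KK^n$ with $\ell(\eps)=1$, and a
surjective linear map $p\mapsto f_p$ from $\KK^n$ to $F$ with $f_\eps=0$.
Let $T$ be equal to $0$ on $E$, to $J-\frac12$ on $V$, and to $-1$ on $F$.
Put
\begin{equation}\label{elem}
L_p(u)=\bigl(\ell(p)-\la f_p,u\ra\bigr)I-f_p\odot Tu .
\end{equation}
This defines a Poisson bracket. Indeed, \eqref{K} holds because
$\la Ta,a\ra=-\frac12\la a,a\ra$, and \eqref{C} holds because
$TA\subset F^\perp$. For $y\in F^\perp$ the expression
\[
t_q(a,a,(f_p\odot y)a)=\la f_p,a\ra\la f_q,a\ra\la2a+Ta,y\ra
\]
is symmetric in $p,q$, which gives \eqref{S}. For $\KK=\CC$ we regard
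\eqref{elem} as a real bracket for the real and imaginary parts of the
fields, the fields commuting with their conjugates.
\end{ex}

We call the bracket \eqref{elem} \emph{elementary} if $V$ is
\emph{anisotropic}, i.e., has no nonzero isotropic vectors. This means that
$V$ is definite (possibly zero) for $\KK=\RR$, and that $\dim V\le1$ for
$\KK=\CC$.

Modulo $F^\perp$ the product is $a\circ_pb=\la f_p,b\ra a$, which corresponds
to the Lie algebra of vector fields in $m$ variables. For $n=2$, $m=1$,
$\KK=\RR$, the case $V=0$ is the two-component bracket of \cite{DN84,M88},
and the case $\dim V=1$ is Mokhov's three-component bracket (see
\cite[Theorem 3]{FLS}). For $n=2$ the underlying algebras are double
extensions in the sense of \cite{DH}. The affinor \eqref{elem} has one
eigenvalue and at least $\dim A-2$ Jordan blocks.

Complex conjugation permutes the indices $j$ of Section 3. If it fixes $j$,
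we call $j$ \emph{real}, put $\KK=\RR$, and understand by $A_j(p)$, $W_j$,
$F_j$ their real points, $p$ being real. Otherwise we put $\KK=\CC$.

\begin{teo}\label{split}
Suppose that $m_j\ge1$ and that the space
$V_j=(A_j(p_0)\cap F_j^\perp)/F_j$ is anisotropic over $\KK$. Then
$A_j=A_j(p)$ does not depend on $p$. The bracket is the direct sum of an
elementary bracket on $A_j$ (taken together with its conjugate if $j$ is not
real) and a bracket on the orthogonal complement.
\end{teo}

We divide the proof into four steps. Write $F=F_j$, $V=V_j$, $f_p=f_{j,p}$,
\[
p(a)=\la f_p,a\ra,\qquad \rho_p(c)=R_p(c)-p(c)I,
\]
and take orthogonal complements inside $A_j$. A nilpotent self-adjoint
operator on an anisotropic space is zero, since the intersection of its
kernel and its image is isotropic. Hence every nilpotent self-adjoint
operator on $A_j$ that kills $F$ maps $A_j$ into $F^\perp$ and $F^\perp$ into
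$F$.

\smallskip
\emph{Step 1: splitting.} Let $p=p_0$. By \eqref{Frel}, the preceding remark
applies to $\rho_p(c)$. Let $w\in A_j(p)$ be orthogonal to $W_j$. Then
$w\in F^\perp$, and $R_p(w)=0$ by \eqref{star} and \eqref{mixed}. Choose $c$
with $p(c)=1$. Since $\rho_p(c)w\in F$,
\[
\la w,w\ra=t_p(w,c,w)=-2\la w\circ_pw,c\ra=0 .
\]
So $w\in F$, and \eqref{Frel} gives $f_p\odot w=0$, i.e., $w=0$. Thus
$\dim W_j=N_j$, and $A_j(p)=W_j$ for all $p\in\Omega$. This subspace is
$H_p$-invariant, and $t_p$ has no components mixing it with its orthogonal
complement. Both properties extend from $\Omega$ to all $p$ by linearity. So
the bracket splits. From now on $A=A_j$ and $p,q\in\KK^n$. The operators
$L_p(u)-\lambda_j(p,u)$ and $\rho_p(c)$ are nilpotent for all $p$.

\smallskip
\emph{Step 2: the operator $J$.} Let $\mathcal M$ be the space of linear
families $M=(M_p)$ of self-adjoint operators such that
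\begin{equation}\label{MM}
M_pF=0,\qquad M_pF^\perp\subset F,\qquad t_q(a,a,M_pa)=t_p(a,a,M_qa).
\end{equation}
By \eqref{K}, \eqref{S} and \eqref{Frel}, it contains the family
$H_p-\ell_j(p)I$ and all the families $\rho(c)$. In particular,
\begin{equation}\label{scal}
t_p(x,c,y)=p(c)\la x,y\ra\quad\text{if }x\in F\text{ or }x,y\in F^\perp .
\end{equation}
The map $v\mapsto a\circ_pv$ preserves $F^\perp$, and by \eqref{Frel} it
preserves $F$. It induces an operator $\sigma_p(a)$ on $V$, which vanishes
for $a\in F^\perp$. By \eqref{star} and \eqref{scal},
$\sigma_p(a)=J_p(a)-\frac12p(a)$ with skew-adjoint $J_p(a)$.

For $M\in\mathcal M$ let $y_p(a)\in V$ be the class of $M_pa$. By
\eqref{scal}, the derivative of $t_q(a,a,M_pa)$ in a direction $v\in F^\perp$
is $2q(a)\la v,y_p(a)\ra+\la\sigma_q(a)v,y_p(a)\ra$. So
$(\frac32q(a)-J_q(a))y_p(a)$ is symmetric in $p,q$. In particular,
\begin{equation}\label{yy}
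\bigl(\tfrac32-J_p(a)\bigr)y_q(a)=-J_q(a)y_p(a)
\quad\text{if }p(a)=1,\ q(a)=0 .
\end{equation}
For $M=\rho(v)$, $v\in F^\perp$, we have $y_p(a)=\sigma_p(a)v$, and
\eqref{yy} becomes $[J_p(a),J_q(a)]=J_q(a)$. Hence $\tr J_q(a)^2=0$. Since
$V$ is definite or at most one-dimensional, $J_q(a)=0$. Thus $J_q(a)$
vanishes whenever $q(a)=0$.

We shall use the following division property three times. Let $\varphi(p,a)$
be linear in $p$ and homogeneous of degree $k\in\{1,2\}$ in $a\in A/F^\perp$,
and suppose that it vanishes whenever $p(a)=0$. Then
$\varphi=p(a)\psi(a)$, where $\psi$ is a homogeneous polynomial of degree
$k-1$. To see this, choose bases in which $p(a)=\sum_{i\le m}p_ia^i$,
$m=\dim F$, and write $\varphi=\sum p_i\varphi^i(a)$. Then $\varphi^i=0$ for
$i>m$ and $a^i\varphi^l=a^l\varphi^i$ for $i,l\le m$, so $\varphi^i=a^i\psi$.

We conclude that $J_p(a)=p(a)J$ and $\sigma_p(a)=p(a)\sigma$, where $J$ is a
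fixed skew-adjoint operator and $\sigma=J-\frac12$. The spectrum of $J$ is
purely imaginary, so $\sigma$ and $\frac32-J$ are invertible.

\smallskip
\emph{Step 3: the map $\rho:F^\perp\to\mathcal M$ is bijective.} Let
$M\in\mathcal M$. By \eqref{yy}, $y_q(a)=0$ whenever $q(a)=0$. Hence
$y_p(a)=p(a)\sigma v$ for some $v\in F^\perp$. Subtracting $\rho(v)$, we may
assume that $M_pA\subset F$, and then $M_pF^\perp=0$. Now \eqref{MM} and
\eqref{scal} give $q(a)\la M_pa,a\ra=p(a)\la M_qa,a\ra$. By the division
property, $\la M_pa,a\ra=-2p(a)\la f,a\ra$ for some $f\in F$. By \eqref{Frel}
this means that $M=\rho(f)$, which proves surjectivity. If $v\in F^\perp$ and
$\rho(v)=0$, then $v\in F$ because $\sigma$ is invertible, and $v=0$ by
\eqref{Frel}.

\smallskip
\emph{Step 4: the normal form.} By Step 3, the kernel $E$ of
$\rho:A\to\mathcal M$ is a complement of $F^\perp$. For $e\in E$ we have
$R_p(e)=p(e)I$, and \eqref{K} gives $p(e)\la e,e\ra=0$ for all $p$. So $E$ is
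isotropic. Identify $V$ with $(E\oplus F)^\perp$. For $v,v'\in V$ and
$e,e'\in E$,
\[
t_p(e,v,e')=-\la e*_pe',v\ra=0,\qquad t_p(e,v,v')=p(e)\la\sigma v,v'\ra .
\]
Together with \eqref{scal}, this gives $R_p(v)=f_p\odot\sigma v$. In view of
\eqref{Frel}, $R_p(c)=p(c)I+f_p\odot Tc$ for all $c$. Finally,
$H_p-\ell_j(p)I=R_p(w)$ for some $w\in F^\perp$, again by Step 3. Moving the
origin to $w$, we obtain \eqref{elem}. \done

The construction of $J$ in Step 2 involves no choices. Consequently, over
$\KK$, an elementary bracket has the following complete set of invariants:
the affine space of linear forms $\{\ell(p)-\la f_p,u\ra:u\in A\}$ and the
isometry class of the pair $(V,J)$.

For constant eigenvalues we need one more lemma.

\begin{lem}\label{null}
Let $A$ be a space over $\KK$ with a nondegenerate symmetric form and no
isotropic planes. Let $R_p(c)$, with $p$ in some vector space and $c\in A$,
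be a nonzero bilinear family of nilpotent self-adjoint operators satisfying
\eqref{K}. Then $R_p(c)=f\odot S_pc$, where $f\neq0$ is a fixed isotropic
vector, $S_p$ is skew-adjoint and linear in $p$, and $S_pf=0$. Consequently,
$a\circ_pa=\la f,a\ra S_pa$.
\end{lem}

Indeed, let $B\ne0$ be nilpotent and self-adjoint, and take
$0\ne f\in\ker B\cap\im B$. This vector is isotropic, and $B$ induces zero on
the anisotropic space $f^\perp/f$. So $B=f\odot x$ with $x\perp f$. Thus
$\im B$ is degenerate, has dimension at most two, and contains exactly one
isotropic line, namely $\KK f$.

Let $B'=f'\odot x'$ be another such operator, and suppose that all $B+sB'$
are nilpotent. We claim that $\KK f=\KK f'$. Otherwise $\la f,f'\ra\ne0$. If
$\im B\cap\im B'=0$, then $\im(B+B')=\im B\oplus\im B'$ contains two
isotropic lines, which is impossible. So the images have a common vector
$y\ne0$. It is orthogonal to $f$ and $f'$, hence not isotropic, and
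\[
B=f\odot(\alpha y+\beta f),\qquad B'=f'\odot(\alpha'y+\beta'f'),\qquad
\alpha\alpha'\ne0 .
\]
The symmetric tensor $B+sB'$ has determinant
$-2s(\alpha^2\beta'+s\alpha'^2\beta)$ in the basis $f,y,f'$. Its rank is at
most two, so $\beta=\beta'=0$. But then $B+B'=y\odot(\alpha f+\alpha'f')$ has
a nondegenerate image. This contradiction proves the claim.

Any two nonzero operators $R_p(c)$ and $R_{p'}(c')$ are joined by the chain
$R_p(c)$, $R_q(c)$, $R_q(c')$, $R_{p'}(c')$ with generic $q$, and the claim
applies to adjacent terms. Hence $R_p(c)=f\odot S_pc$ with a fixed $f$ and
$S_pc\perp f$. Relation \eqref{K} says that $S_p$ is skew-adjoint, and then
$S_pf=0$. \done

\section{Classification theorems}

\begin{teo}\label{darboux}
A Poisson bracket \eqref{br} with nondegenerate $g^1$ is constant in flat
coordinates of $g^1$ if either of the following conditions holds:

{\rm(a)} at one point $u$, the polynomial $\Delta(\,\cdot\,;u)$ is not
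divisible by the square of a linear form;

{\rm(b)} at every point $u$ of some nonempty open set, for every linear
factor $\ell$ of $\Delta(\,\cdot\,;u)$, the corank of $g_p(u)$ on the complex
hyperplane $\ell(p)=0$ is at least the multiplicity of $\ell$.
\end{teo}

If the bracket is not constant, then by \eqref{mixed} there is an active
index $j$. By Theorem \ref{factor}, condition (a) then fails at every point.
Suppose that (b) holds, and choose $u_0$ in the given open set. We have
$L_p(u)-\lambda_j(p,u)=L_{p'}(u)$, where $p'=p-\lambda_j(p,u)\eps$ satisfies
$\lambda_j(p',u)=0$. So for $p\in\Omega$ and real $u$ near $u_0$ the kernel
of this operator is the whole of $A_j(p)$. Hence
$R_p(c)=\la f_{j,p},c\ra I$ on $A_j(p)$. Relation \eqref{K} gives
$\la f_{j,p},a\ra\la a,a\ra=0$ on $A_j(p)$, so $t_p$ vanishes there. This
contradicts the choice of $j$. \done

If $g^1$ forms a nonsingular pair with even one linear combination of the
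metrics, then $\Delta$ has no repeated factors at all. So (a) contains the
theorem of \cite{M08}. For $n=2$, condition (b) is the diagonalizability
condition of \cite{FLS}. Squares of linear forms cannot be admitted in (a):
the real bracket \eqref{elem} with $m=1$, $V=0$ is not constant and has
$\Delta(p;0)=\ell(p)^2$, and any constant bracket may be added to it.

\begin{ex}\rm
Let $N=4$, $n=3$, and suppose that at one point
\[
g_p=\begin{pmatrix}p_1I&C_p\\C_p&0\end{pmatrix},\qquad
C_p=\begin{pmatrix}p_1+p_2&p_3\\p_3&p_1-p_2\end{pmatrix}.
\]
Then $\Delta=(p_1^2-p_2^2-p_3^2)^2$, and $g_p$ has corank one at the points
of this conic with $p_1\ne0$. Every pair of metrics is singular, and a
generic $L_p$ consists of two Jordan blocks of size two. For $n=2$ this
Jordan type occurs in nonconstant brackets. Here, by Theorem \ref{darboux},
the bracket must be constant.
\end{ex}

\begin{teo}\label{three}
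Suppose that at one point all linear factors of $\Delta$ have multiplicity at
most three. Then the bracket is a direct sum of elementary brackets with
$m=1$, $\dim V\le1$, and of a bracket with affinors
\begin{equation}\label{triple}
L_p(u)=H_p-\sum_{j=1}^s\kappa_j(p)\,f_j\odot\bigl((f_j\wedge w_j)u\bigr),
\qquad s\ge0 .
\end{equation}
Here the $\kappa_j$ are nonzero linear forms with $\kappa_j(\eps)=0$. The
$2s$ vectors $f_j,w_j$ are linearly independent and pairwise orthogonal, with
$\la f_j,f_j\ra=0\ne\la w_j,w_j\ra$. The triples $(\kappa_j,f_j,w_j)$ are
real or come in conjugate pairs. The $H_p$ form a real linear family of
self-adjoint operators with $H_\eps=I$, acting by scalars on each plane
$\operatorname{span}(f_j,w_j)$. Conversely, all such data define Poisson
brackets.

If the multiplicities are at most two, then $s=0$ and $V=0$ in all the
elementary summands.
\end{teo}

By \eqref{Delta}, $N_j\le3$ for every active $j$. If $m_j\ge1$, then Lemma
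\ref{F} gives $m_j=1$ and $\dim V_j=N_j-2\le1$, so Theorem \ref{split} splits
off an elementary bracket. We may therefore assume that all $m_j$ vanish.

Let $j$ be active. Fix $p\in\Omega$ and apply Lemma \ref{null} over $\CC$ to
the single product $\circ_p$ on $A_j(p)$. We get $R_p(c)=f\odot Sc$, where
$S\neq0$ is skew-adjoint and $Sf=0$. The rank of $S$ is even, so $N_j=3$, and
$\im S$ is the plane $f^\perp\cap A_j(p)$. This plane is spanned by the
vectors $a\circ_pa$, so it lies in $W_j$. If $W_j$ were equal to $A_j(p)$, it
would split off as in Step 1 above. Lemma \ref{null}, applied to all the
products on $W_j$ at once, would then show that all $a\circ_qa$ lie in one
plane, a contradiction. Hence $W_j=\im S$.

Choose a basis $f_j,w_j$ of the fixed plane $W_j$ such that $f_j$ spans its
radical, compatibly with conjugation. Then $S$ is a multiple of
$f_j\wedge w_j$, and \eqref{mixed} gives \eqref{triple} for $p\in\Omega$,
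with nonvanishing coefficients $\kappa_j(p)$. The tensors that they multiply
are constant and linearly independent. So the $\kappa_j$ are linear and
$\kappa_j(\eps)=0$.

For any family \eqref{triple}, relation \eqref{K} holds and the operators
$R_p(c)$ commute. Relation \eqref{C} says that $H_p$ commutes with
$f_j\odot f_j$ and $f_j\odot w_j$. By \eqref{comm}, this means that
\[
H_pf_j=\ell_j(p)f_j,\qquad H_pw_j=\ell_j(p)w_j+\mu_j(p)f_j
\]
for some linear forms $\ell_j,\mu_j$. Then
\[
t_q(a,a,H_pa)=\sum_j\kappa_j(q)\mu_j(p)\la f_j,a\ra^3 .
\]
Replacing $H_p$ by $L_p(u)$ replaces $\mu_j$ by
$\mu_j-\la f_j,u\ra\la w_j,w_j\ra\kappa_j$. So \eqref{S} holds if and only if
each $\mu_j$ is a multiple of $\kappa_j$, and then a real shift of the origin
makes all $\mu_j$ zero. This proves both directions. The last assertion
follows from the values of $N_j$ found above. \done

Let $(\nu_+,\nu_-)$ be the signature of $g^1$ and $\nu=\min(\nu_+,\nu_-)$.
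Let $r$ be the generic rank of the map $u\mapsto\Delta(\,\cdot\,;u)$, i.e.,
the number of functionally independent coefficients of $\Delta$.

\begin{teo}\label{extremal}
For every bracket, $r\le\nu$. Equality holds if and only if the bracket is a
direct sum of real elementary brackets, complex elementary brackets with
$V=0$, and a constant bracket, where all the spaces $V$ and the first metric
of the constant summand are definite of one and the same sign. Any of the
summands may be absent.
\end{teo}

By Lemmas \ref{rigid} and \ref{F}, the sum $F=\bigoplus F_j$ is direct and
isotropic. It is invariant under conjugation. By \eqref{Delta},
$\Delta(\,\cdot\,;u)$ depends only on the class of $u$ modulo $F^\perp$. By
unique factorization it determines this class up to finitely many
possibilities. Hence
\begin{equation}\label{rank}
r=\dim F=\sum_j m_j\le\nu .
\end{equation}
If $r=\nu$, the real form of $F^\perp/F=\bigoplus V_j$ is definite. A pair of
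conjugate nonreal indices contributes the signature $(\dim V_j,\dim V_j)$. So
$V_j=0$ for nonreal $j$, and the remaining $V_j$ are definite of the same
sign. Theorem \ref{split} splits off every $A_j$ with $m_j\ge1$. If $m_j=0$,
then $A_j(p)$ is real and definite for real $p\in\Omega$. The nilpotent
self-adjoint operators $R_p(c)$ vanish on it, so $j$ is inactive. Thus the
remaining summand is constant. The converse is immediate from \eqref{elem}.
\done

For $\nu=0$ we recover the fact that a bracket with a definite metric is
constant \cite{FLS}. The next signature can also be treated completely.

\begin{teo}\label{lorentz}
Let $g^1$ be Lorentzian, i.e., $\nu=1$. Then the bracket is of exactly one of
the following three types.

{\rm(i)} A constant bracket.

{\rm(ii)} The direct sum of a real elementary bracket with $m=1$ and a
constant bracket (possibly absent) with definite first metric.

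{\rm(iii)} A bracket on $A=\RR e\oplus V\oplus\RR f$, where $e,f$ are
isotropic, $\la e,f\ra=1$ and $V=\{e,f\}^\perp$ is definite, with affinors
\begin{equation}\label{lor}
\begin{gathered}
L_p(u)=\ell(p)I+B_p+f\odot\bigl(y_p+\gamma(p)f-S_pu\bigr),\\
S_p=\sum_{i=1}^k\omega_i(p)J^{(i)}+f\wedge s_p\not\equiv0 .
\end{gathered}
\end{equation}
Here $V=V^{(0)}\oplus V^{(1)}\oplus\dots\oplus V^{(k)}$, $k\ge0$, is an
orthogonal sum. For $i\ge1$, $V^{(i)}$ is a plane and $J^{(i)}$ is its
rotation through a right angle. The $B_p$ are self-adjoint operators on
$V^{(0)}$, and $s_p,y_p\in V^{(0)}$. The operators $J^{(i)},B_p$ are extended
by zero. All the data are linear in $p$ and vanish at $p=\eps$, except that
$\ell(\eps)=1$. They are subject only to the conditions
\begin{equation}\label{lorc}
B_ps_q=0,\qquad \la s_p,y_q\ra=\la s_q,y_p\ra .
\end{equation}
\end{teo}

If $r=1$, Theorem \ref{extremal} gives (ii). Let $r=0$ and $R\ne0$. By
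\eqref{rank} all $m_j$ vanish, so all $R_p(c)$ are nilpotent. By Lemma
\ref{null}, $R_p(c)=f\odot S_pc$. For generic $p$ the operator $H_p$ commutes
with a nonzero $f\odot x$, and so it preserves the intersection $\RR f$ of
the kernel and the image of $f\odot x$. Hence $H_pf=\ell(p)f$ for all $p$.
Choose $e$ and $V$ as in (iii). Then
\[
M_p:=H_p-\ell(p)I=B_p+f\odot(y_p+\gamma(p)f),\qquad S_p=J_p+f\wedge s_p,
\]
where $B_p$ is self-adjoint on $V$, $J_p$ is skew-adjoint on $V$, and
$y_p,s_p\in V$. Let us find when such data satisfy Lemma \ref{alg}.

Relation \eqref{K} holds automatically. By \eqref{comm}, relation \eqref{C}
is equivalent to
\[
B_pJ_p=0,\qquad B_ps_p=0 .
\]
Since $a\circ_qa=\la f,a\ra S_qa$, the part of \eqref{S} linear in $u$ is
equivalent to $[S_p,S_q]=0$, i.e., to
\[
[J_p,J_q]=0,\qquad J_ps_q=J_qs_p .
\]
The rest of \eqref{S} says that $\la S_qa,M_pa\ra$ is symmetric in $p,q$.

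The commuting skew-adjoint operators $J_p$ on the definite space $V$ have the
form $\sum\omega_i(p)J^{(i)}$ with nonzero linear forms $\omega_i$, where
$V^{(0)}$ is their common kernel. For generic $p$ the image of $J_p$ is
$V'=V^{(1)}\oplus\dots\oplus V^{(k)}$. So the condition $B_pJ_p=0$ means that
all $B_p$ vanish on $V'$. For $a\equiv\tau e+v$ modulo $f$, $v\in V$, we then
have
\[
\la S_qa,M_pa\ra=\tau^2\la s_q,y_p\ra+\tau\la B_ps_q-J_qy_p,v\ra .
\]
As $B_ps_q\in V^{(0)}$ and $J_qy_p\in V'$, this is symmetric in $p,q$ if and
only if each of $\la s_q,y_p\ra$, $B_ps_q$, $J_qy_p$ is. In view of
$B_ps_p=0$, the first two conditions give \eqref{lorc}.

The remaining conditions $J_ps_q=J_qs_p$ and $J_py_q=J_qy_p$ mean that the
$V'$-components of $s_p$ and $y_p$ are $J_pv_1$ and $J_pv_2$ for some fixed
$v_1,v_2\in V'$. Identify $V$ with $f^\perp/\RR f$. Replacing $e$ by
$e-v_1-\frac12\la v_1,v_1\ra f$ removes the first of these components, and
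moving the origin to $v_2$ removes the second. This gives \eqref{lor}. The
same computation shows that all data \eqref{lor}, \eqref{lorc} define Poisson
brackets. The three types are distinguished by the value of $r$ and by the
vanishing of $R$. \done

These theorems do not give a list of all nondegenerate brackets. A
nonconstant bracket that they do not cover must have $\nu\ge2$, $r<\nu$, and
a linear factor of multiplicity at least four. Theorems \ref{factor} and
\ref{split} apply to such brackets as well, but we do not obtain normal forms
for them.

\end{document}
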